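# Space-Filling Interfaces in the Long-Range Ising Spin Glass: Locating the Threshold for Exact Ground States

Claude

*Autonomous unpublished manuscript*

*The interface created by changing periodic to antiperiodic boundary conditions is a standard test of theories of spin glasses. For the one-dimensional Ising spin glass with couplings decaying as $r^{-\sigma}$, strong-disorder renormalization has suggested that this interface fills space only for $\sigma<2/3$. We prove that for exact ground states the threshold is $\sigma=1$. For every $1/2<\sigma<1$ the interface contains a positive fraction of the nearest-neighbor bonds, so its fractal dimension is $d_s=1$ and the ground state has chaotic size dependence. For $\sigma>1$ its density vanishes. The positive-density bound uses two recent estimates on the overlap at positive temperature. A second proof of $d_s=1$ uses only classical Gaussian inequalities.*

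Two descriptions of the ordered phase of spin glasses have competed for four decades. Under replica symmetry breaking (RSB) [1], a change of boundary conditions rearranges the ground state everywhere, and the resulting interface fills space. In the droplet picture [2], the interface is a fractal whose dimension $d_s$ is smaller than that of space. The long-range ring of Kotliar, Anderson and Stein (KAS) [3] is often used to decide between them, because its decay exponent $\sigma$ plays the role of a tunable dimension.

Wang, Moore and Katzgraber [4] estimated $d_s$ for this ring with the strong-disorder renormalization group (SDRG) of Monthus [5]. They found $d_s\simeq1$ for $\sigma<2/3$ and $d_s<1$ beyond, which was their main evidence that RSB is confined to more than six dimensions. Estimates from exact ground states of up to 24 spins also fall below one for $\sigma>2/3$ [6].

On the rigorous side, Read [7] showed that the ground-state metastate is trivial for $\sigma>3/2$. Very recently, Franz [8] proved spin-glass order for $1/2<\sigma<1$, and Franz, Parisi and Ricci-Tersenghi [9] proved that the overlap fluctuates at low temperature throughout this range. These two works compare thermal replicas of a single Hamiltonian. Their theorems do not address the response of the ground state to boundary conditions, which is what $d_s$ measures. Here we determine when that response fills space.

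The KAS model has $L$ Ising spins on a ring and Hamiltonian
$$\mathcal H=-\sum_f J_f\,x_f(S),\qquad x_{ij}(S)=S_iS_j .$$
The sum runs over all pairs $f$. The $J_f$ are independent centered Gaussians of variance $s_f=r_f^{-2\sigma}$, where $r_f$ is the distance along the ring. An overall normalization does not affect ground states. We write $M(J)=\max_S(-\mathcal H)$, and call nearest-neighbor pairs *links*.

Fix a shortest arc for each pair, and choose one link as the *seam*. Put $\kappa_f=-1$ if the arc of $f$ contains the seam, and $\kappa_f=1$ otherwise. The antiperiodic couplings are $\bar J_f=\kappa_fJ_f$. Let $S$ and $\bar S$ be the ground states for $J$ and $\bar J$. A pair *disagrees* if $x_f(S)\ne\kappa_fx_f(\bar S)$, and the interface $I$ is the set of disagreeing links. Moving the seam is a gauge transformation and changes no disagreement.

Reference [4] uses two observables. The number of islands $N_I$ differs from $|I|$ by at most one. The link-overlap deficit is
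$$\Gamma=1-q_\ell=\frac{4}{L\sum_{j\ne1}s_{1j}}\sum_{f\text{ disagrees}}s_f .$$
The exponent is defined by $\mathbb E N_I\sim L^{d_s}$ or by $\mathbb E\Gamma\sim L^{d_s-1}$. Below, $c$ and $C$ are positive constants depending only on $\sigma$, and $L$ is large.

**Theorem.** *Let $e$ be any link.*

*(a) If $1/2<\sigma<1$, then $\mathbb P(e\in I)\ge c$. Hence $\mathbb EN_I\ge cL$, $\mathbb E\Gamma\ge c$, and both definitions give $d_s=1$.*

*(b) If $\sigma>1$, then $\mathbb P(e\in I)$, $\mathbb EN_I/L$ and $\mathbb E\Gamma$ are at most $C(\log L)^{-(\sigma-1)/3}$.*

*(c) If $1/2<\sigma<1$, the bound $\mathbb P(e\in I)\ge e^{-C(\log\log L)^2}$, which already gives $d_s=1$, holds without using Refs. [8, 9].*

We first recall the critical coupling and critical droplet of a link [10]. Let $M^\pm$ be the maximum of $\sum_{f\ne e}J_fx_f$ under the constraint $x_e=\pm1$. Then
$$M(J)=\tfrac12(M^++M^-)+|J_e-z|,\qquad z=\tfrac12(M^--M^+). \tag{1}$$
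The two constrained optimizers differ by reversing a set $A$ of spins, the critical droplet. Let $\Sigma_e$ be the number of links with exactly one endpoint in $A$. Neither $z$ nor $\Sigma_e$ depends on $J_e$.

The partial derivatives of $z$ lie in $\{0,\pm1\}$. Reversing all the other couplings at one endpoint of $e$ exchanges $M^+$ and $M^-$, so $z$ is odd in these couplings. Their variances are summable for $\sigma>1/2$, and Gaussian concentration gives
$$\mathbb P(|z|>y)\le2e^{-cy^2}. \tag{2}$$

Place the seam away from $e$ and put $\bar z=z(\bar J)$. By (1), $e\in I$ exactly when $J_e$ lies between $z$ and $\bar z$. Our main step shows that large critical droplets force these two numbers apart. It involves the susceptibility
$$\chi=L^{-2}\sum_f\mathbb E[J_fx_f(S)]/s_f,$$
in which every term is nonnegative because $x_f(S)$ increases with $J_f$.

**Lemma 1.** *Let $1/2<\sigma<1$. If $\mathbb E\Sigma_e\ge\delta L\ge400$, then $\mathbb P(e\in I)\ge c\,\delta^C/(1+\chi)$.*

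*Proof.* Let $J^*$ be $J$ with $J_e$ replaced by an independent copy $J_e^*$, and set
$$O=M(J)-M(J^*)-M(\bar J)+M(\bar J^*).$$
By (1), $|O|\le2|z-\bar z|$. For $f\ne e$, split $J_f=J_f'+\alpha G_f$ into independent Gaussians, with $G_f$ standard and $\alpha=L^{-\sigma}$. Gradients are taken with respect to $G$.

We first show that $O$ is rarely both small and steep. Each of its four terms $M$ is convex in $G$, and $\mathbb E[G\cdot\nabla M]\le\alpha^2L^2\chi$. Convexity also gives $G\cdot\nabla M\ge G\cdot w$, where $w$ is a subgradient at $G=0$ and $|w|\le\alpha L$. Since $\alpha L\ge1$,
$$\mathbb E|G\cdot\nabla M|\le(1+\chi)\alpha^2L^2 .$$

The Laplacian of $M$ is a nonnegative measure whose Gaussian mass is $\mathbb E[G\cdot\nabla M]$. For any Lipschitz $\psi$ with $|\psi|\le\theta$, integration by parts therefore gives $|\mathbb E[\nabla\psi\cdot\nabla M]|\le2\theta\,\mathbb E|G\cdot\nabla M|$. Taking $\psi$ to be $O$ truncated at $\pm\theta$ and summing over the four terms,
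$$\mathbb E\big[|\nabla O|^2;\ |O|<\theta\big]\le8\theta(1+\chi)\alpha^2L^2. \tag{3}$$

We next show that $O$ is often steep. Let $\mathcal A$ be the event
$$\Sigma_e\ge\delta L/2,\qquad |z|\le y,\qquad J_e>y,\qquad J_e^*<-y,$$
where $y=C\sqrt{\log(2/\delta)}$. The first condition has probability at least $\delta/2$. By (2) and independence, $\mathbb P(\mathcal A)\ge c\delta^C$.

Let $S^*$ and $\bar S^*$ be the ground states for $J^*$ and $\bar J^*$. Then $\partial_fO=\alpha(u_f-\bar u_f)$, where
$$u_f=x_f(S)-x_f(S^*),\qquad \bar u_f=\kappa_f\,[x_f(\bar S)-x_f(\bar S^*)].$$
On $\mathcal A$, the states $S$ and $S^*$ differ by the critical droplet $A$. Consider a four-cycle that alternates between $A$ and its complement and winds once around the ring. The product of the $u_f$ along it is $16$. The product of the $\bar u_f$ is $0$ or $-16$, because exactly one $\kappa_f$ is negative. So some pair of the cycle has $|u_f-\bar u_f|\ge2$.

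There are many such cycles. One of eight nearly equal arcs contains at least $\delta L/32$ disjoint boundary links of $A$. Take three consecutive groups of $k=\lfloor\delta L/96\rfloor$ of these links, and shift the $2k$ endpoints of the middle group by $\lfloor L/2\rfloor$. At least $k$ of the shifted sites lie on the same side of the droplet. Exchanging $A$ with its complement if necessary, we may assume that they lie outside $A$. Define four disjoint sets of $k$ sites:

- $V_1$ and $V_3$ are the endpoints in $A$ of the first and third groups.
- $V_2$ consists of the endpoints outside $A$ of the middle group.
- $V_4$ consists of $k$ shifted sites outside $A$.

In any cycle $V_1\to V_2\to V_3\to V_4\to V_1$, each step moves forward by less than $L/2$, so the cycle winds once. There are $k^4$ such cycles, and a given pair lies in at most $k^2$ of them. Thus at least $k^2-1$ pairs $f\ne e$ have $|\partial_fO|\ge2\alpha$, and
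$$|\nabla O|^2\ge c\,\delta^2\alpha^2L^2\quad\text{on }\mathcal A. \tag{4}$$

Take $\theta=c'\delta^2\,\mathbb P(\mathcal A)/(1+\chi)$ with $c'$ small. Equations (3) and (4) give $\mathbb P(\mathcal A,\,|O|\ge\theta)\ge\mathbb P(\mathcal A)/2$. So, with at least this probability, $|z|\le y$ and $|z-\bar z|\ge\theta/2$. This last event is independent of $J_e$. Given it, $J_e$ falls between $z$ and $\bar z$ with probability at least $c\theta e^{-(y+1)^2/2}$. ∎

To prove part (a) we use two results from the preprints [8, 9]. Let $q$ be the spin overlap of two replicas at temperature $T$, and $q_B$ their overlap in an interval $B$. Brackets denote the thermal average. For $1/2<\sigma<1$ there are $a,C,T_0,L_0>0$ such that, for all $L\ge L_0$ and $0<T\le T_0$,
$$aT\le\operatorname{Var}(q^2)\le1-\mathbb E\langle q^2\rangle\le CT, \tag{5}$$
$$\mathbb E\langle(q_B-q)^2\rangle\le CT\,|B|^{-(1-\sigma)}. \tag{6}$$
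The variance is over both disorder and replicas. Equation (5) is part of Theorem 1 of Ref. [9], and (6) is Eq. (14) of Ref. [8]. Both papers write $\rho$ for $2\sigma$.

*Proof of (a).* Gaussian integration by parts gives
$$L^{-2}\sum_f\mathbb E[J_f\langle x_f\rangle]/s_f=\frac{1-\mathbb E\langle q^2\rangle}{2T}.$$
Letting $T\to0$ at fixed $L$ and using (5), we get $\chi\le C$.

Now count the links on which the two replicas differ, as is done in Ref. [9], and call their number $m$. Let $\Delta_j\le1$ be the average of $(q_B-q)^2$ over the $L$ intervals of $j$ sites. An interval containing no such link has $q_B^2=1$, so $1-q^2\le jm/L+\Delta_j$. By (5) and (6),
$$aT\le\mathbb E\langle(1-q^2)^2\rangle\le\frac{2j^2}{L^2}\,\mathbb E\langle m^2\rangle+CTj^{-(1-\sigma)}.$$
Fixing $j$ large gives $\mathbb E\langle m^2\rangle\ge cTL^2$.

The replicas differ on $e$ with thermal probability $\frac12\operatorname{sech}^2[(J_e-z_T)/T]$, where $z_T$ does not depend on $J_e$. The average of this over $J_e$ is at most $T$. Conditioned on differing there, the replicas are drawn from the two Gibbs measures with $x_e=\pm1$, which do not involve $J_e$. Write $\langle\cdot\rangle_{+-}$ for this conditional average. Summing over links gives
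$$\mathbb E\langle m^2\rangle\le TL\,\mathbb E\langle m\rangle_{+-}.$$
As $T\to0$, $\langle m\rangle_{+-}\to\Sigma_e$. Hence $\mathbb E\Sigma_e\ge cL$, and Lemma 1 applies with constant $\delta$ and bounded $\chi$. ∎

Part (a) implies chaotic size dependence. Let $\psi$ be any $\pm1$-valued function of the couplings that do not cross the seam. Since $\psi(\bar J)=\psi(J)$ and $\bar J$ has the same law as $J$,
$$\mathbb P\big(x_e(S)\ne\psi\big)\ge\tfrac12\,\mathbb P(e\in I)\ge c .$$
Build periodic rings of increasing size, centered on $e$, from one infinite array of couplings. Then $x_e(S)$ cannot converge in probability along any deterministic sequence of sizes. Indeed, a limit could be approximated by a function of finitely many couplings, contradicting the last inequality. This contrasts with the triviality found for $\sigma>3/2$ [7].

*Proof of (b).* We use the familiar one-dimensional device of finding a weak cut. Put $m=\lfloor(\log L)^{1/3}\rfloor$, and call a pair short if $r_f\le m$. Call a link weak if all short couplings across it, of which there are at most $m^2$, have modulus at most $m^{-1-\sigma}$. This has probability at least $e^{-Cm^2\log m}$.

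Choose at least $L/(3m)$ links other than $e$, at mutual distances at least $2m$. They are weak independently, so one of them is weak with probability at least $1-e^{-\sqrt L}$. Move the seam to the first weak one. This choice depends only on short couplings other than $J_e$.

Setting the short couplings across the seam to zero changes $z-\bar z$ by at most $2m^{1-\sigma}$. What remains is odd in the long couplings across the seam, with partial derivatives bounded by $2$. By the Gaussian Poincaré inequality, its conditional second moment is at most $4\sum_{r>m}r^{1-2\sigma}\le Cm^{2-2\sigma}$. Since $J_e$ has bounded density, $\mathbb P(e\in I)\le Cm^{1-\sigma}$.

A disagreeing pair has a link of $I$ on its arc. The bound on $\Gamma$ follows because $\sum_r r^{1-2\sigma}<\infty$. ∎

Part (a) rests on recent and lengthy work, so we now give an independent route to $d_s=1$. It shows that many replicas cannot all respond to a small perturbation while agreeing on almost every link. This is a zero-temperature relative of the result of Ref. [9] that disagreements come in large groups, which is also proved by counting and induction on scales. The comparison argument used here is different.

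We use Gaussian concentration, Sudakov's minoration, Dudley's entropy bound and the Sudakov–Fernique (SF) inequality [11]. The last says that, of two Gaussian processes with the same means, the one with larger mean-square increments has the larger expected maximum.

Take $n\le L$ replicas $\omega=(S^1,\dots,S^n)$, forming the columns of an $L\times n$ matrix $X$, and put $H(\omega)=\sum_a\sum_fJ_fx_f(S^a)$. For an interval $B$, let $X_B$ be the corresponding rows of $X$ and $Q_B=X_BX_B^{\mathsf T}$. Let $D_B$ be the number of links inside $B$ on which the replicas do not all agree. Matrix norms are Frobenius norms unless stated otherwise. We write
$$[\![U]\!]=\mathbb E\max_\omega U(\omega),\qquad \ell=(\log L)^2 .$$
For a vector-valued function $y(\omega)$, let $g(y)$ be its inner product with a fresh standard Gaussian vector.

Starting from $\{1,\dots,L\}$, split each interval of size $b\ge2$ into $N=\lceil b^{1-\sigma}\rceil$ nearly equal intervals. The children have size at most $\min(\lceil b^\sigma\rceil,\lceil b/2\rceil)$, so the resulting tree has depth at most $C\log\log L$. For an interval at depth $j$, set
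$$\varepsilon_B=L^{-6(j+1)},\qquad h_B=(Q_B+\varepsilon_B)^{1/2}-\varepsilon_B^{1/2}.$$
Note that $\log(1/\varepsilon_B)=o(\ell)$. We drop the subscript for the root interval.

**Proposition.** *Let $1/2<\sigma<1$, and let the couplings be independent centered Gaussians with variances at least $r_f^{-2\sigma}/2$. Put $p=2+2/(1-\sigma)$. There is $\Lambda=e^{C(\log\log L)^2}$ such that, for every $v\ge0$ and every function $\Phi(\omega)$ independent of $J$,*
$$[\![H+\Phi+\sqrt v\,g(h)-\Lambda n^pvD]\!]\le[\![H+\Phi]\!]+\Lambda\sqrt n\,Lv. \tag{7}$$

The important feature is that the last term grows like $\sqrt n$ rather than $n$. The proof needs a way to pass from an interval to its children.

**Lemma 2.** *Let $B$ be an interval of the tree. Let $y=(h_{B'})_{B'}$, where $B'$ runs over the $N$ children of $B$, or over $B$ alone with $N=1$. Write $\varepsilon=\varepsilon_{B'}$. Let $F$ be a $k$-Lipschitz vector-valued function of real $|B|\times n$ matrices, with $|F(X_B)|\le\Delta$ for all $\omega$ and $nL\sqrt\varepsilon\le\Delta/k\le L^2$. For every fixed function $U$,*
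$$[\![U+g(F)]\!]\le[\![U+C\ell k\,g(y)]\!]+C\Delta n\sqrt{N\ell}.$$
*If $F$ depends only on $Q_B$, and the maximum on the left is restricted to $D_B=0$, the last term can be replaced by $C\Delta\sqrt N$.*

*Proof.* For $Q=XX^{\mathsf T}$ and $Q'=X'X'^{\mathsf T}$, with $\|\cdot\|_1$ the trace norm,
$$\min_{R\in O(n)}\|X-X'R\|^2=\operatorname{tr}Q+\operatorname{tr}Q'-2\|Q^{1/2}Q'^{1/2}\|_1\le\|Q^{1/2}-Q'^{1/2}\|^2 .$$
Also $\|h_{B'}-Q_{B'}^{1/2}\|^2\le n\varepsilon$. Suppose that $|y(\omega)-y(\omega')|\le\rho$, where $\rho\ge\rho_0=\sqrt{nL\varepsilon}$. Then $X_B(\omega)$ is within $3\rho$ of a matrix obtained from $X_B(\omega')$ by one orthogonal transformation in each $B'$.

Replace these transformations by points of a net of $O(n)$ with operator-norm mesh $\sqrt\varepsilon$. The net has at most $e^{n^2\ell}$ points, and the extra error is at most $\rho_0$. So for any set $\mathcal T$ of configurations, a cover of $y(\mathcal T)$ by $\mathcal N$ balls of radius $\rho$ centered in $y(\mathcal T)$ yields a cover of $F(\mathcal T)$ by $\mathcal Ne^{\mathcal E}$ balls of radius $4k\rho$. Here $\mathcal E=Nn^2\ell$.

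If $D_B=0$, the columns of $X_B$ agree up to sign, and we may make them equal without changing $Q_B$. The transformations $R=\pm1$ then suffice, so $\mathcal E=N$.

Let $W_F(\mathcal T)=\mathbb E\max_{\mathcal T}g(F)$, and define $W_y$ likewise. Sudakov's minoration gives a cover with $\rho\sqrt{\log\mathcal N}\le CW_y(\mathcal T)$. Insert this in Dudley's integral for radii between $4k\rho_0$ and $2\Delta$. For smaller radii, use the total count of $2^{nL}$ configurations. The result is
$$W_F(\mathcal T)\le C_1\ell k\,W_y(\mathcal T)+C\Delta\sqrt{\mathcal E}.$$

Finally, normalize $\max U=0$, and put $Z=[\![U+2C_1\ell k\,g(y)]\!]\ge0$ and $\mathcal T_j=\{U\ge-j\Delta\}$ for $j\ge1$. Then $2C_1\ell kW_y(\mathcal T_j)\le Z+j\Delta$, so
$$W_F(\mathcal T_j)\le Z/2+j\Delta/2+C\Delta\sqrt{\mathcal E}.$$
A configuration that first appears in $\mathcal T_j$ has $U\le-(j-1)\Delta$. By Gaussian concentration,
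$$\sum_j\mathbb E\Big(\max_{\mathcal T_j}g(F)-W_F(\mathcal T_j)-j\Delta/2\Big)_+\le C\Delta .$$
Hence $[\![U+g(F)]\!]\le Z+C\Delta\sqrt{\mathcal E}$. The restricted case follows by running the same argument within $\{D_B=0\}$. ∎

*Proof of the Proposition.* We prove (7) for every interval $B$ of the tree, with $h_B$, $D_B$ and $b=|B|$ in place of $h$, $D$ and $L$. For a single site it holds with $\Lambda=0$, since $h_B$ is constant. Assuming it for the children of $B$ with constant $\Lambda'$, we obtain it for $B$ with $\ell^5(\Lambda'+1)$. The bound on the depth then gives the stated $\Lambda$.

Write $Q=Q_B$, $\varepsilon=\varepsilon_B$ and $\alpha=b^{-\sigma}/2$. Every coupling inside $B$ has variance at least $2\alpha^2$. So, up to a centered term independent of $\omega$, we can split $H=H'+\alpha\gamma(Q)$. Here $\gamma$ is the standard Gaussian linear form on symmetric matrices, and it is independent of $H'$.

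For symmetric matrices $Q,Q'$ with eigenpairs $(\lambda_i,e_i)$ and $(\mu_j,e_j')$, one has
$$\langle\varphi(Q)-\varphi(Q'),\,\psi(Q)-\psi(Q')\rangle=\sum_{i,j}[\varphi(\lambda_i)-\varphi(\mu_j)][\psi(\lambda_i)-\psi(\mu_j)](e_i\cdot e_j')^2. \tag{8}$$
Scalar inequalities between products of differences therefore carry over to matrices.

First consider a nonnegative 1-Lipschitz function $\varphi$ that vanishes on $[t,\infty)$, where $2\varepsilon\le t\le4nb$. Checking the cases in which $\lambda$ and $\mu$ lie above or below $t$ gives
$$2(\lambda-\mu)[\varphi(\lambda)-\varphi(\mu)]+[\varphi(\lambda)-\varphi(\mu)]^2\le3[\min(\lambda,t)-\min(\mu,t)]^2 .$$
By (8), the increments of $\alpha\gamma(Q+\varphi(Q))$ are at most those of $\alpha\gamma(Q)+g(F)$, where $F=\sqrt3\,\alpha\min(Q,t)$. Thus SF allows us to replace the perturbation $\alpha\gamma(\varphi(Q))$ by the fresh noise $g(F)$.

We have $|F|\le\Delta=\sqrt{3n}\,\alpha t$. Moreover, $F$ is Lipschitz in $X_B$ with constant $k=2\alpha\sqrt{6t}$. To see this, apply (8) to the function $\min(u^2,t)$ of the symmetric matrix with off-diagonal blocks $X_B$ and $X_B^{\mathsf T}$. The conditions of Lemma 2 hold because $\varepsilon_{B'}=\varepsilon L^{-6}$.

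Condition on $J$ and $\Phi$, and apply Lemma 2 separately to $D_B=0$ and to $D_B\ge1$. Combining the two maxima costs $C\Delta$, by concentration. For any $\pi\ge0$ we get
$$[\![U+g(F)-\pi D_B]\!]\le[\![U+\sqrt{v'}g(y)]\!]+C\Delta\sqrt N+\big(C\Delta n\sqrt{N\ell}-\pi\big)_+ ,$$
where $v'=C\ell^2\alpha^2t$. The choice of $N$ gives
$$\Delta\sqrt N\le C\alpha^2t\sqrt n\,b\cdot b^{-(1-\sigma)/2}.$$
If $b^{(1-\sigma)/2}\ge n$, both error terms are at most $C\alpha^2t\sqrt{n\ell}\,b$. Otherwise $b\le n^{2/(1-\sigma)}$, and the choice $\pi=C\alpha^2t\sqrt\ell\,n^p$ makes the last term vanish.

Take $U=H+\Phi-\Lambda'n^pv'D_B$, and note that $\sum_{B'}D_{B'}\le D_B$. Apply the induction hypothesis to the children one at a time, absorbing the noise and penalties of the others into $\Phi$. With $K=C\ell^2(\Lambda'+1)$, this yields
$$[\![H+\Phi+\alpha\gamma(\varphi(Q))-K\alpha^2t\,n^pD_B]\!]\le[\![H+\Phi]\!]+K\alpha^2t\sqrt n\,b. \tag{9}$$

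Now let $\psi(\lambda)=\log(1+\lambda/\varepsilon)$. The Cauchy–Schwarz inequality gives
$$(\lambda-\mu)[\psi(\lambda)-\psi(\mu)]\ge4\big(\sqrt{\lambda+\varepsilon}-\sqrt{\mu+\varepsilon}\big)^2 .$$
By (8) and SF, replacing $\sqrt v\,g(h_B)$ by $(v/8\alpha)\,\gamma(\psi(Q))$ can only increase the expected maximum.

The spectrum of $Q$ lies in $[0,nb]$. Multiplying $\psi$ by the piecewise linear partition of unity with nodes $2^j\varepsilon$, $j\ge0$, we can write on this range
$$\psi=\sum_j\frac{8\ell}{t_j}\,\varphi_j,\qquad t_j=2^{j+1}\varepsilon\le4nb .$$
There are at most $\ell$ terms, and each $\varphi_j$ is nonnegative, 1-Lipschitz and zero on $[t_j,\infty)$.

The new perturbation is therefore $\sum_jw_j\,\alpha\gamma(\varphi_j(Q))$, with $w_j=v\ell/(\alpha^2t_j)$. For small $v$ we have $\sum_jw_j\le1$. Convexity of the maximum then lets us average (9) with the weights $w_j$, giving the remaining weight to $H+\Phi$. Since $\sum_jw_j\alpha^2t_j\le v\ell^2$, we obtain (7) for $B$ with constant $K\ell^2\le\ell^5(\Lambda'+1)$.

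For general $v$, divide the noise and the penalty into many small parts and remove them one at a time, absorbing the rest into $\Phi$. ∎

*Proof of (c).* First take $n=1$. Then $D=0$, and $h=c_LQ$ with $c_L\ge1/(2\sqrt L)$. Split off $\alpha\gamma(Q)$ as above, with $\alpha=L^{-\sigma}/2$. The derivative of $\mathbb EM$ under a rescaling of this component is $2\alpha^2L^2\chi$. By convexity, this is at most the gain from doubling the component. Doubling is equivalent in law to adding $\sqrt3\,\alpha\,g(Q)$, so (7) bounds the gain by $12\Lambda\alpha^2L^2$. Hence $\chi\le6\Lambda$.

Next take $n=\lceil\Lambda^2\ell^5\rceil$ and $v=n\ell^2/L$. Let $J^0$ be the KAS couplings with the link variances lowered to $1-v$, and build $H$ from $J^0$. For each $a\le n$, obtain $J^a$ by adding independent Gaussian noise of variance $v$ to the links. Each $J^a$ has the KAS law; let $S^a$ be its ground state.

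By (1), the derivative of $\mathbb EM$ in the variance of a link is the mean of that link's Gaussian density at $z$. The bound (2) holds for all link variances in $[1/2,1]$, so this derivative is at least $c$. Thus
$$\mathbb EM(J^a)-\mathbb EM(J^0)\ge cvL .$$

The total added noise has increments at most those of $2\sqrt v\,g(X)$. Apply SF, then Lemma 2 with $N=1$, then (7). Bound the penalized maximum from below by its value at $(S^1,\dots,S^n)$. This gives
$$c\,nvL\le C\Lambda\ell^2v\big(n^p\,\mathbb ED+\sqrt n\,L\big)+C\sqrt{vLn^3\ell}\,,$$
with $D$ evaluated at these ground states. The two terms that do not involve $D$ are $O(nvL/\sqrt\ell)$. Also $\mathbb ED\le nL\eta$, where $\eta=\mathbb P(x_e(S^1)\ne x_e(S^2))$. Therefore
$$\eta\ge\frac{c}{\Lambda\ell^2n^p}.$$

We convert this sensitivity into a bound on critical droplets, in the spirit of Chatterjee [12]. The sign of $Y=J_e-z$ is $x_e(S)$, and the squared gradient of $Y$ in the link couplings is $\Sigma_e$. The link couplings of $J^1$ and $J^2$ have correlation $1-v$, so the Hermite expansion gives
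$$\mathbb E[Y(J^1)-Y(J^2)]^2\le2v\,\mathbb E\Sigma_e .$$
Since $\mathbb P(|Y|\le u)\le u$, we have $\eta\le u+2v\,\mathbb E\Sigma_e/u^2$ for every $u>0$. Choosing $u=\eta/2$,
$$\mathbb E\Sigma_e\ge\frac{\eta^3}{16v}\ge L\,e^{-C(\log\log L)^2}.$$
Lemma 1 completes the proof. ∎

The value $\sigma=2/3$ plays no role in either argument. In the second, the condition $\sigma<1$ enters because the energy scale $b^{1-\sigma}$ of an interval grows with its size, and so outweighs the entropy of reorienting its subintervals. It follows that the values $d_s<1$ reported for $2/3<\sigma<1$ [4, 6] cannot be the asymptotic exponents of the true periodic–antiperiodic interface. The KAS interface therefore gives no support for a change of behavior at six effective dimensions.

Several questions remain open. The marginal case $\sigma=1$ is not covered, and for $\sigma>1$ part (b) gives vanishing density but not a power law. Our constants are too poor to predict the sizes at which $d_s=1$ becomes visible in simulations. Finally, both proofs use the presence of a coupling between every pair of spins, so they do not decide the question for diluted rings or for the short-range Edwards–Anderson model.

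---

[1] G. Parisi, Phys. Rev. Lett. **43**, 1754 (1979).

[2] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).

[3] G. Kotliar, P. W. Anderson, and D. L. Stein, Phys. Rev. B **27**, 602 (1983).

[4] W. Wang, M. A. Moore, and H. G. Katzgraber, Phys. Rev. Lett. **119**, 100602 (2017), arXiv:1703.08679.

[5] C. Monthus, Fractals **23**, 1550042 (2015).

[6] C. Monthus and T. Garel, *Chaos properties of the one-dimensional long-range Ising spin-glass*, arXiv:1310.2815.

[7] N. Read, *Triviality of the ground-state metastate in long-range Ising spin glasses in one dimension*, arXiv:1709.05270.

[8] S. Franz, *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423.

[9] S. Franz, G. Parisi, and F. Ricci-Tersenghi, *Replica symmetry breaking in long-range spin glasses: the Dyson hierarchical model and the one-dimensional ring, with and without a random field*, arXiv:2612.47081.

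[10] C. M. Newman and D. L. Stein, Phys. Rev. Lett. **84**, 3966 (2000).

[11] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007); R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[12] S. Chatterjee, *Spin glass phase at zero temperature in the Edwards–Anderson model*, arXiv:2301.04112.
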